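# Exact criteria and sharp rates for the approach to limit cycles in driven open quantum systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when a driven $d$-level system in a Markovian environment forgets its initial state. For periodic, quasi-periodic and, more generally, recurrent driving, this happens if and only if the Lindblad operators, transported by the no-jump evolution, have a single minimal invariant subspace. The criterion holds for arbitrary Lindblad operators. For analytic driving, it can be tested at one instant, without solving a differential equation. We also characterize the periodic dissipators that enforce relaxation uniformly for all Hamiltonians. Finally, we obtain an explicit Hamiltonian-independent relaxation rate and show that it is asymptotically optimal, including its prefactor.

## 1. Introduction and Main Results

A quantum system in contact with a memoryless environment evolves according to the Gorini–Kossakowski–Sudarshan–Lindblad (GKSL) equation [1, 2],

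$$
\partial_t\rho_t=\hat L_t\rho_t\equiv G_t\rho_t+\rho_tG_t^\dagger+\sum_{\mu=1}^M A^\mu_t\rho_tA^{\mu\dagger}_t,
\qquad
G_t\equiv-\mathrm iH_t-\frac12\sum_{\mu=1}^M A^{\mu\dagger}_tA^\mu_t. \tag{1}
$$

Here, $H_t$ is the Hamiltonian, $\hbar=1$, and the coupling rates are absorbed into the Lindblad operators $A^\mu_t$. The Hilbert space $\mathcal H$ has finite dimension $d\ge2$.

We call the system *relaxing* if $\rho_t-\sigma_t\to0$ for any two solutions of (1). Without driving, this property is well understood [3–6]. For periodic driving, it means that all solutions approach one limit cycle. Menczel and Brandner extended Spohn's condition [3] to this setting.

**Theorem 1** (Menczel and Brandner [7, 8]). *Let $\hat L_t$ be $T$-periodic. Suppose that, on some interval $[0,\tau]$ with $\tau>0$, the generator is continuous, and the span of the Lindblad operators is closed under adjoints and has trivial commutant. Then every solution approaches the same $T$-periodic limit cycle.*

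The original proof and its rate estimate are valid only for unital generators, as explained in the Corrigendum to [7]. The theorem itself is established in [8], as a case of more general sufficient criteria.¹ A further sufficient condition was given in [9]. The letter [7] closes by asking for algebraic conditions that capture the interplay of Hamiltonian and dissipation.

Two recent works give exact answers in special cases. Yoshida and Hamazaki [10] found a necessary and sufficient criterion for recurrent driving with *Hermitian* Lindblad operators. This assumption makes the generator unital and excludes, for example, spontaneous emission. Wolff, Malz and Trivedi [11] showed that a *time-independent* dissipator is contractive uniformly for all Hamiltonians if and only if its Lindblad operators have no two orthogonal non-zero invariant subspaces. They pose two open problems: exact conditions for a given drive, and optimal Hamiltonian-independent rates.

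Our first result removes the restriction to Hermitian Lindblad operators. We define the no-jump evolution $W_t$ and the *dressed* Lindblad operators $B^\mu_t$ by

$$
\partial_tW_t=G_tW_t,\qquad W_0=\mathbb 1,\qquad B^\mu_t\equiv W_t^{-1}A^\mu_tW_t. \tag{2}
$$

A subspace is invariant under these operators if $B^\mu_t$ maps it into itself for all $\mu$ and almost all $t\ge0$. We call a minimal non-zero invariant subspace a *sink*. The driving is *recurrent* if there are times $t_n\to\infty$ such that, for every $\tau>0$,

$$
\int_0^\tau\Big(\|H_{t+t_n}-H_t\|+\sum_\mu\|A^\mu_{t+t_n}-A^\mu_t\|^2\Big)\,\mathrm dt\to0. \tag{3}
$$

All periodic and all continuous quasi-periodic protocols are recurrent.

**Theorem 2.** *A recurrently driven system is relaxing if and only if its dressed Lindblad operators have exactly one sink. For periodic driving, this condition is necessary and sufficient for all solutions to approach a unique $T$-periodic limit cycle, and the approach is then exponential.*

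For periodic driving, one could instead integrate (1) and analyze the resulting channel [12]. Theorem 2 involves only the $d\times d$ matrix $W_t$, and it also applies when there is no period. For analytic driving, even $W_t$ can be eliminated (Corollary 7).

Our other two results concern conditions that, like Theorem 1, refer to the Lindblad operators alone. For an orthogonal projector $P$, the leakage

$$
\phi_t(P)\equiv\sum_\mu\|(\mathbb 1-P)A^\mu_tP\|_2^2
$$

vanishes exactly if the range of $P$ is invariant under all $A^\mu_t$. For $k,l\ge1$ with $k+l\le d$, we set

$$
\kappa^{kl}_t\equiv\min\{\phi_t(P)+\phi_t(Q):PQ=0,\ \operatorname{rank}P=k,\ \operatorname{rank}Q=l\},
\qquad
\Gamma_t\equiv\max_{\operatorname{rank}P=1}\phi_t(P). \tag{4}
$$

Note that $\Gamma_t\le\|\sum_\mu A^{\mu\dagger}_tA^\mu_t\|$. We measure relaxation by the contraction coefficient $\eta(\hat V_{t,s})$ of the propagator of (1), that is, the largest factor by which it multiplies the trace distance of two states.

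**Theorem 3.** *Let the Lindblad operators be $T$-periodic, and set $\bar\kappa\equiv\min_{k,l}\int_0^T\kappa^{kl}_t\,\mathrm dt$ and $\bar\Gamma\equiv\int_0^T\Gamma_t\,\mathrm dt$. If $\bar\kappa>0$, then for every Hamiltonian and every $s\ge0$,*

$$
\eta(\hat V_{s+(d-1)T,s})\le1-\tfrac12\big[\mathrm e^{-\bar\Gamma}(1-\mathrm e^{-\bar\kappa})\big]^{d-1}. \tag{5}
$$

*If $\bar\kappa=0$, the supremum of $\eta(\hat V_{t,0})$ over all $T$-periodic Hamiltonians equals $1$ for every $t$.*

Under the hypotheses of Theorem 1, the Lindblad operators have no non-trivial invariant subspace on $[0,\tau]$, so $\bar\kappa>0$. Theorem 3 thus contains Theorem 1, dispenses with continuity, and supplies a rate for non-unital generators. It also extends the criterion of [11] to time-dependent dissipators, where different pairs $(k,l)$ may be excluded at different times.

**Theorem 4.** *Suppose that $\kappa^{kl}_t\ge\kappa>0$ and $\Gamma_t\le\Gamma$ for all $k,l$ and almost all $t$. Then, for every Hamiltonian and all $t\ge s$,*

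$$
\eta(\hat V_{t,s})\le\tfrac65\,\mathrm e^{-\gamma(t-s)},\qquad\gamma\equiv\frac{\kappa^{d-1}}{(\Gamma+3\kappa)^{d-2}}. \tag{6}
$$

*Conversely, for every $d$ and all $\Gamma>2\kappa$, some time-independent generator satisfies these hypotheses and has a mode that decays at a rate of at most $\kappa^{d-1}/(\Gamma-2\kappa)^{d-2}$.*

The best rate that can be guaranteed in terms of $\kappa$, $\Gamma$ and $d$ is therefore asymptotic to $\kappa^{d-1}/\Gamma^{d-2}$ as $\kappa/\Gamma\to0$. This answers the question on rates in [11] in the worst-case sense. In particular, an exponential dependence on $d$ cannot be avoided.

Section 2 collects our tools. We prove Theorem 2 in Section 3 and Theorems 3 and 4 in Section 4. Section 5 gives the local form of the criterion and some applications.

¹ Only excerpts of [8] were available to us. Our description rests on these and on the Corrigendum to [7].

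## 2. Setup and Notation

We assume that $H_t$ is locally integrable and that the $A^\mu_t$ are locally square integrable. Solutions of (1) are then absolutely continuous, and $W_t$ is invertible. Hats indicate superoperators. The symbols $\|\cdot\|$, $\|\cdot\|_1$ and $\|\cdot\|_2$ denote the operator, trace and Hilbert–Schmidt norms.

The contraction coefficient of a channel is [13]

$$
\eta(\hat V)=\max\{\|\hat VX\|_1:X=X^\dagger,\ \operatorname{tr}X=0,\ \|X\|_1=1\}=\tfrac12\max_{\rho,\sigma}\|\hat V\rho-\hat V\sigma\|_1 .
$$

It is continuous, submultiplicative and at most $1$. It equals $1$ exactly if two states are mapped to states with orthogonal supports.

The *Kraus space* of a completely positive map $X\mapsto\sum_\alpha C_\alpha XC_\alpha^\dagger$ is the span of the $C_\alpha$. It is the range of the Choi operator $Y\mapsto\sum_\alpha C_\alpha\operatorname{tr}[C_\alpha^\dagger Y]$, which is positive and depends linearly on the map.

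Let $\mathcal K_{t,s}$ be the Kraus space of the dressed propagator

$$
\hat\Phi_{t,s}X\equiv W_t^{-1}\,\hat V_{t,s}(W_sXW_s^\dagger)\,(W_t^{-1})^\dagger .
$$

This map obeys $\partial_t\hat\Phi_{t,s}X=\sum_\mu B^\mu_t(\hat\Phi_{t,s}X)B^{\mu\dagger}_t$ and therefore has the Dyson series

$$
\hat\Phi_{t,s}X=X+\sum_{n\ge1}\sum_{\mu_1,\dots,\mu_n}\int_{s<r_1<\dots<r_n<t}(B^{\mu_n}_{r_n}\cdots B^{\mu_1}_{r_1})X(B^{\mu_n}_{r_n}\cdots B^{\mu_1}_{r_1})^\dagger\,\mathrm d^nr. \tag{7}
$$

Every term makes a positive contribution to the Choi operator. Hence, $\mathcal K_{t,s}$ is the smallest subspace that contains $\mathbb 1$ and almost all ordered products in (7).

We denote by $\mathcal B$ the smallest algebra that contains $\mathbb 1$ and $B^\mu_t$ for all $\mu$ and almost all $t\geq0$. It need not be closed under adjoints. Its invariant subspaces are those of the dressed Lindblad operators. From (7) and $\hat\Phi_{u,s}=\hat\Phi_{u,t}\hat\Phi_{t,s}$, we obtain

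$$
\mathbb 1\in\mathcal K_{t,s}\subseteq\mathcal B,\qquad
B^\mu_r\in\mathcal K_{t,s}\ \text{ for almost all } r\in[s,t],\qquad
\mathcal K_{u,s}=\mathcal K_{u,t}\mathcal K_{t,s}. \tag{8}
$$

Here, a product of spaces means the span of all products. In particular, $\mathcal K_{t,s}$ grows with the interval $[s,t]$.

If $\rho_0$ has support $E$, then $\rho_t$ has support $W_t\mathcal K_{t,0}E$. Thus, a state that starts in an invariant subspace $E$ is supported in $W_tE$ at time $t$.

## 3. Recurrent Lindblad Generators

The growth of Kraus spaces is a familiar tool for powers of a single channel [14], and dressed Lindblad operators have been used to describe the supports of states in the undriven case [15]. With driving, the time ordering in (7) generally prevents $\mathcal K_{t,0}$ from being an algebra. We first show that recurrence removes this obstacle.

**Lemma 5.** *For recurrent driving, there is a $\tau$ with $\mathcal K_{\tau,0}=\mathcal B$. Moreover, $W_{t_n}\mathcal BW_{t_n}^{-1}\to\mathcal B$ as subspaces.*

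*Proof.* Since $\mathcal K_{t,0}$ is increasing and the dimension is finite, it equals a fixed space $\mathcal K$ for all $t$ greater than or equal to some $\tau$. By (3) and Grönwall's inequality,

$$
\hat V_{t_n+\tau,t_n}\to\hat V_{\tau,0},\qquad Y_n\equiv W_{t_n+\tau}W_{t_n}^{-1}\to W_\tau. \tag{9}
$$

The maps $X\mapsto Y_n^{-1}(\hat V_{t_n+\tau,t_n}X)(Y_n^{-1})^\dagger$ therefore converge to $\hat\Phi_{\tau,0}$. Their Kraus spaces are $W_{t_n}\mathcal K_{t_n+\tau,t_n}W_{t_n}^{-1}$. The rank of the Choi operator is lower semicontinuous, so $\dim\mathcal K_{t_n+\tau,t_n}\ge\dim\mathcal K$ for large $n$.

On the other hand, $\mathcal K_{t_n+\tau,t_n}\subseteq\mathcal K_{t_n+\tau,0}=\mathcal K$. The two spaces are thus equal for large $n$, and (8) gives

$$
\mathcal K=\mathcal K_{t_n+\tau,t_n}\mathcal K_{t_n,0}=\mathcal K\mathcal K .
$$

Hence, $\mathcal K$ is an algebra, and the first two relations in (8) imply $\mathcal K=\mathcal B$. Finally, the Choi operators converge and eventually have the same rank as their limit, so their ranges converge. ∎

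We now prove Theorem 2. Suppose first that there is exactly one sink $E$. Every non-zero invariant subspace then contains $E$. By Lemma 5, the support of $\hat V_{\tau,0}\rho$ contains $W_\tau E$ for every state $\rho$. No two outputs are orthogonal, and thus $\eta(\hat V_{\tau,0})<1$.

By (9), there is an $\eta'<1$ with $\eta(\hat V_{t_n+\tau,t_n})\le\eta'$ for large $n$. Infinitely many of the intervals $[t_n,t_n+\tau]$ are disjoint. Submultiplicativity yields $\eta(\hat V_{t,0})\to0$, so the system is relaxing.

For the converse, suppose that there are at least two sinks. Since $W_t$ is not unitary, their images under $W_t$ could in principle approach each other. We exclude this possibility at the times $t_n$.

The invertible operators on $\mathcal H$ act algebraically, by conjugation, on the Grassmannian of operator subspaces of dimension $\dim\mathcal B$. Each orbit of an algebraic group action is a smooth variety that is open in its closure [16, §1.8]. The orbit of $\mathcal B$ is therefore an embedded submanifold. The map $h\mapsto h\mathcal Bh^{-1}$ is a submersion onto this orbit, so it has a continuous local right inverse that sends $\mathcal B$ to $\mathbb 1$. Lemma 5 thus provides operators $h_n\to\mathbb 1$ with $h_n\mathcal Bh_n^{-1}=W_{t_n}\mathcal BW_{t_n}^{-1}$. That is,

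$$
W_{t_n}=h_n\nu_n,\qquad h_n\to\mathbb 1,\qquad\nu_n\mathcal B\nu_n^{-1}=\mathcal B. \tag{10}
$$

Call two sinks equivalent if some linear bijection between them commutes with $\mathcal B$. Let $Z_1,\dots,Z_p$ be the sums of the sinks in the different equivalence classes. We use two standard facts on semisimple modules [17]. The sum of the $Z_j$ is direct, though not necessarily orthogonal. Furthermore, each $Z_j$ is isomorphic to $E\otimes\mathbb C^m$ for a sink $E$, with $\mathcal B$ acting as the full algebra $\operatorname{End}(E)\otimes\mathbb 1$.

By (10), $\nu_n$ maps sinks to sinks and respects equivalence. It therefore permutes the $Z_j$. We distinguish two cases.

*Case $p\ge2$.* Choose initial states supported in $Z_1$ and $Z_2$. Along a subsequence, $\nu_nZ_1=Z_i$ and $\nu_nZ_2=Z_j$ with fixed $i\ne j$, and both solutions converge at the times $t_n$. Since $h_n\to\mathbb 1$, the limits are states supported in $Z_i$ and $Z_j$. They differ because $Z_i\cap Z_j=\{0\}$.

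*Case $p=1$.* Now $m\ge2$. Let $\iota:E\otimes\mathbb C^m\to Z_1$ be the above isomorphism. Conjugation by $\nu_n$ induces an automorphism of $\operatorname{End}(E)\otimes\mathbb 1$. Every automorphism of a full matrix algebra is inner, and the commutant of this algebra is $\mathbb 1\otimes\operatorname{End}(\mathbb C^m)$. Hence, $\nu_n\iota=\iota\,(x_n\otimes y_n)$ with invertible $x_n$ and $y_n$.

The Kraus operators of $\hat V_{t_n,0}$ have the form $h_n\nu_nb_{n\alpha}$ with $b_{n\alpha}\in\mathcal B$. Fix a unit vector $\psi\in E$. Trace preservation gives, for all $v\in\mathbb C^m$,

$$
\|\iota(\psi\otimes v)\|^2=\sum_\alpha\|h_n\iota(x_nb_{n\alpha}\psi\otimes y_nv)\|^2. \tag{11}
$$

We move a scalar factor between $x_n$ and $y_n$ so that $\sum_\alpha\|x_nb_{n\alpha}\psi\|^2=1$. There is a constant $c$ such that $\|\iota\xi\|$ and $\|h_n\iota\xi\|$ lie between $\|\xi\|/c$ and $c\|\xi\|$ for all $\xi$ and all large $n$. Equation (11) then yields

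$$
c^{-2}\|v\|\le\|y_nv\|\le c^2\|v\| .
$$

Along a subsequence, $y_n$ thus converges to an invertible matrix $y$.

Take linearly independent vectors $v$ and $v'$, and initial states supported in $\iota(E\otimes v)$ and $\iota(E\otimes v')$. Along a further subsequence, the two solutions converge to states supported in $\iota(E\otimes yv)$ and $\iota(E\otimes yv')$. These subspaces intersect trivially, so the limits differ.

In both cases, the system is not relaxing.

It remains to consider periodic driving. The channel $\hat V_{T,0}$ has a fixed state, which generates a $T$-periodic solution. The system is relaxing exactly if this solution attracts all others, in which case it is the only periodic solution. Then $\eta(\hat V_{nT,0})<1$ for some $n$, and the convergence is exponential. This completes the proof of Theorem 2.

## 4. Lindblad Generators with Arbitrary Hamiltonian

Let $X_t$ be a traceless self-adjoint solution of (1), with eigenvalues $x_1\ge\dots\ge x_d$. The eigenvalues of a solution obey a classical master equation in which the Hamiltonian does not appear. This reduction is well known in quantum control; see, for example, [18]. We use it to follow how weight moves from large eigenvalues to small ones, until positive and negative parts cancel.

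Writing $x^\pm\equiv\max(\pm x,0)$, we define, for $k,l\ge0$ with $k+l\le d$,

$$
f_{kl}\equiv\sum_{i\le k}x_i^++\sum_{i>d-l}x_i^-,\qquad F_m\equiv\max_{k+l=m}f_{kl}.
$$

The quantity $F_m$ is the sum of the $m$ largest $|x_i|$, that is, a Ky Fan norm [19]. In particular, $F_d=\|X_t\|_1$. Since $X_t$ is traceless,

$$
f_{m0}\le F_d/2,\qquad f_{0m}\le F_d/2,\qquad F_1\le F_d/2. \tag{12}
$$

All of these quantities are Lipschitz functions of $X_t$ and hence absolutely continuous in time.

**Lemma 6.** *Let $k,l\ge1$ and $m=k+l\le d$. Set $\alpha_m=1$ for $m<d$ and $\alpha_d=2$. For almost every $t$ with $f_{kl}>F_{m-1}$,*

$$
\partial_tf_{kl}\le-\alpha_m\kappa^{kl}_t\,(f_{kl}-F_{m-1})+\Gamma_t\,(F_d-f_{kl}). \tag{13}
$$

*Proof.* Fix such a time at which (1) holds and $f_{kl}$ is differentiable. Put $\delta\equiv f_{kl}-F_{m-1}>0$. We have $x_k^+=f_{kl}-f_{k-1,l}\ge\delta$ and, likewise, $x^-_{d-l+1}\ge\delta$.

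Choose an eigenbasis $|i\rangle$ of $X_t$. Let $P$ and $Q$ project on its first $k$ and last $l$ vectors. By Ky Fan's maximum principle [19], $\operatorname{tr}[(P-Q)X_s]\le f_{kl}(X_s)$ for all $s$, with equality at $s=t$. Both sides therefore have the same derivative at $t$:

$$
\partial_tf_{kl}=\operatorname{tr}[(P-Q)\hat L_tX_t]=\sum_{i\neq j}w_{ij}\,x_j\,(e_i-e_j). \tag{14}
$$

Here, $w_{ij}\equiv\sum_\mu|\langle i|A^\mu_t|j\rangle|^2$ and $e_i\equiv\langle i|(P-Q)|i\rangle$. The Hamiltonian drops out because $P-Q$ commutes with $X_t$.

For $j\le k$, we have $x_j\ge\delta$. The difference $e_i-e_j$ vanishes for $i\le k$ and is at most $-\alpha_m$ otherwise. These terms contribute at most $-\alpha_m\delta\,\phi_t(P)$. In the same way, the terms with $j>d-l$ contribute at most $-\alpha_m\delta\,\phi_t(Q)$.

Each remaining $j$ has $e_j=0$ and contributes at most $|x_j|\,\phi_t(|j\rangle\langle j|)\le\Gamma_t|x_j|$. The sum of these $|x_j|$ is $F_d-f_{kl}$. Together with (4), this proves (13). ∎

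We begin with the first part of Theorem 3. Shift the initial time to $0$ and normalize $\|X_0\|_1=1$, so that $F_d\le1$ at all later times. With $\theta\equiv\mathrm e^{-\bar\Gamma}(1-\mathrm e^{-\bar\kappa})$, we claim that

$$
F_m\le1-\tfrac12\theta^{m-1}\qquad\text{for all }t\ge(m-1)T. \tag{15}
$$

For $m=1$, this follows from (12). Assume that it holds for $m-1$, fix $t\ge(m-1)T$, and put $\varepsilon\equiv\theta^{m-2}/2$. By (12), we need only consider $f_{kl}$ with $k,l\ge1$ and $k+l=m$.

On $[t-T,t]$, we compare $u\equiv1-f_{kl}\ge0$ with the solution of

$$
\partial_sz=\kappa^{kl}_s(\varepsilon-z)-\Gamma_sz,\qquad z(t-T)=0,
$$

which satisfies $z\le\varepsilon$. Wherever $u<z$, we have $f_{kl}>1-\varepsilon\ge F_{m-1}$. Lemma 6 then gives, almost everywhere on this set,

$$
\partial_su\ge\kappa^{kl}_s(\varepsilon-u)-\Gamma_su\ge\partial_sz .
$$

Hence, $u$ cannot fall below $z$, and

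$$
u(t)\ge z(t)=\varepsilon\int_{t-T}^t\kappa^{kl}_s\exp\Big[-\int_s^t(\kappa^{kl}_r+\Gamma_r)\,\mathrm dr\Big]\mathrm ds\ge\varepsilon\theta .
$$

This proves (15) by induction. The case $m=d$ is the bound (5).

Now suppose that $\bar\kappa=0$. For some pair $(k,l)$, we then have $\kappa^{kl}_t=0$ almost everywhere. Fix projectors $P$ and $Q$ of ranks $k$ and $l$ with $PQ=0$. For almost every $t$, there is a unitary $U_t$ such that the operators $A'^\mu_t\equiv U_t^\dagger A^\mu_tU_t$ leave both ranges invariant. This unitary minimizes a function on a compact set that is continuous in $U$ and measurable in $t$. It can therefore be chosen measurable [20, Theorem 18.19] and periodic.

Set $S_t\equiv\sum_\mu(A'^\mu_t)^\dagger A'^\mu_t$. Invariance and orthogonality imply $QS_tP=0$. For the Hamiltonian $H'_t\equiv\frac{\mathrm i}2[S_t,P+Q]$, the corresponding operator $G'_t$ obeys

$$
G'_tP=-\tfrac12PS_tP,\qquad G'_tQ=-\tfrac12QS_tQ .
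$$

The primed dynamics thus keeps states in the ranges of $P$ and $Q$. Its contraction coefficient equals $1$ at all times.

Next, choose periodic Lipschitz unitaries $U^{(n)}_t$ that converge to $U_t$ almost everywhere. They are obtained by approximating $U_t$ with step functions and joining the steps by short paths in the unitary group. Consider the generators with Hamiltonian $H'_t$ and Lindblad operators $U^{(n)\dagger}_tA^\mu_tU^{(n)}_t$. By dominated convergence, they approach the primed generator in $L^1$ on bounded intervals. Their contraction coefficients at any fixed time therefore tend to $1$.

The change of frame $\rho\mapsto U^{(n)}_t\rho\,U^{(n)\dagger}_t$ preserves these coefficients. It restores the original Lindblad operators and produces the periodic Hamiltonian $U^{(n)}_tH'_tU^{(n)\dagger}_t+\mathrm i(\partial_tU^{(n)}_t)U^{(n)\dagger}_t$. Theorem 3 is proved.

For Theorem 4, we construct a norm that decays at every instant. The Corrigendum to [7] shows that the Schatten norms with $1\le p<\infty$ do not have this property in general. We instead combine the Ky Fan norms. Let $q\equiv\kappa/(\Gamma+3\kappa)\le1/3$, so that $\gamma=\kappa q^{d-2}$, and define

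$$
N\equiv\max_{1\le m\le d}\frac{F_m}{c_m},\qquad c_m\equiv1-\tfrac12q^{m-1}\ \text{ for } m<d,\qquad c_d\equiv1 .
$$

Since $F_1/c_1\le F_d$, the maximum is attained at some $m\ge2$. As $c_m\ge5/6$ for all such $m$,

$$
\|X_t\|_1\le N\le\tfrac65\|X_t\|_1. \tag{16}
$$

Consider a time with $N>0$ at which $N$ and all $f_{kl}$ are differentiable and Lemma 6 is valid. Choose $k+l=m\ge2$ with $f_{kl}=c_mN$. Then $f_{kl}>F_d/2$, so $k,l\ge1$ by (12). Moreover, $F_{m-1}\le c_{m-1}N<f_{kl}$ and $F_d\le N$. For $m<d$, Lemma 6 yields

$$
\partial_tf_{kl}\le\big[-\kappa(c_m-c_{m-1})+\Gamma(1-c_m)\big]N=-\kappa q^{m-1}N\le-\gamma N .
$$

For $m=d$, we have $f_{kl}=F_d$, and it yields

$$
\partial_tf_{kl}\le-2\kappa(1-c_{d-1})N=-\gamma N .
$$

The non-negative function $N-f_{kl}/c_m$ vanishes at the time considered, so its derivative does too. Hence, $\partial_tN\le-\gamma N$ almost everywhere, and (16) gives the bound (6).

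To prove sharpness, put $r\equiv\Gamma-2\kappa>0$ and $H=0$, and take the Lindblad operators

$$
\sqrt\kappa\,|j+1\rangle\langle j|\quad(1\le j<d),\qquad
\sqrt\kappa\,|j\rangle\langle j|\quad(1\le j\le d),\qquad
\sqrt r\,|1\rangle\langle j|\quad(1<j<d).
$$

They describe a ladder with an absorbing top level and resets to the bottom. Since $\|\sum_\mu A^{\mu\dagger}A^\mu\|\le\Gamma$, the hypothesis on $\Gamma_t$ holds.

For a projector $P\neq0$, write $p_j\equiv\langle j|P|j\rangle$, and let $p_a$ be the largest of these numbers. Using $p_j(1-p_{j+1})\ge p_j-p_{j+1}$ and $\sum_jp_j\ge1$, we find

$$
\frac{\phi(P)}\kappa\ge\sum_{j=a}^{d-1}p_j(1-p_{j+1})+\sum_{j=1}^dp_j(1-p_j)\ge(p_a-p_d)+(1-p_a)=1-p_d .
$$

If $PQ=0$, then $\langle d|(P+Q)|d\rangle\le1$, and so $\phi(P)+\phi(Q)\ge\kappa$. The hypothesis on $\kappa^{kl}_t$ therefore holds as well.

The state $|d\rangle\langle d|$ is stationary. By the Perron–Frobenius theorem, the populations of the other levels have a mode $\mathrm e^{-\lambda t}\pi_j$ with $\pi_j>0$ and $\sum_{j<d}\pi_j=1$. The rate equations give

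$$
\lambda=\kappa\pi_{d-1},\qquad(\kappa+r-\lambda)\pi_j=\kappa\pi_{j-1}\quad(1<j<d).
$$

The first relation shows that $\lambda\le\kappa$. The second then implies $\pi_j\le(\kappa/r)\pi_{j-1}$. Thus, $\lambda\le\kappa(\kappa/r)^{d-2}$, which completes the proof of Theorem 4.

## 5. Concluding Remarks

Theorem 2 decides whether a given recurrent drive leads to relaxation, while Theorems 3 and 4 describe what the dissipator guarantees by itself. For smooth driving, the first criterion has a local form in terms of the derivative

$$
\nabla X_t\equiv\partial_tX_t+[X_t,G_t].
$$

**Corollary 7.** *Let the driving be recurrent, and let $H_t$ and $A^\mu_t$ be smooth near $t_0$. If the operators $\nabla^nA^\mu_t|_{t=t_0}$, with $n\ge0$ and $1\le\mu\le M$, have exactly one sink, the system is relaxing. If $H_t$ and $A^\mu_t$ are real analytic for all $t\ge0$, this condition is also necessary, at every $t_0$. In that case, the orders $n<d^2$ suffice for all $t_0$ outside a discrete set.*

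*Proof.* From (2), we obtain $\partial_t^nB^\mu_t=W_t^{-1}(\nabla^nA^\mu_t)W_t$, and these derivatives lie in $\mathcal B$. A set of operators has exactly one sink if and only if any two of its non-zero invariant subspaces intersect non-trivially. This property is preserved under conjugation and under enlarging the set, which proves sufficiency.

In the analytic case, the derivatives of $B^\mu_t$ at $t_0$ span the same space as its values, so they generate $\mathcal B$. This space has dimension at most $d^2$. The last claim follows because the Wronskian of linearly independent analytic functions has only isolated zeros. ∎

Counting sinks requires only linear algebra. The elements $b\in\mathcal B$ with $\operatorname{tr}[bb']=0$ for all $b'\in\mathcal B$ form the radical of $\mathcal B$. Their common kernel $Z$ is the sum of all sinks, and the sink is unique exactly if $\mathcal B$ restricts to the full matrix algebra on $Z$ [17].

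For Hermitian Lindblad operators, we recover the criterion of [10]. To see this, write $W_t=U_tb_t$, where $U_t$ is the evolution generated by $H_t$. Then

$$
\partial_tb_t=-\tfrac12\sum_\mu(U_t^\dagger A^\mu_tU_t)^2\,b_t=-\tfrac12\,b_t\sum_\mu(B^\mu_t)^2 .
$$

Hence, $b_t$ lies both in $\mathcal B$ and in the algebra generated by the $U_t^\dagger A^\mu_tU_t$, and the two algebras coincide. In general, however, the damping term in $G_t$ is essential. Reference [11] gives a Lindblad operator with two orthogonal eigenvectors that generates relaxing dynamics for $H=0$.

As an application, consider a chain of $d\ge3$ sites with

$$
H_t=\sum_j\epsilon_{j,t}|j\rangle\langle j|+\sum_{j<d}\big(J_{j,t}|j+1\rangle\langle j|+\text{h.c.}\big),\qquad A=|1\rangle\langle d| .
$$

Assume that the driving is analytic and recurrent, and that no $J_{j,t}$ vanishes identically. The operator $A$ is not Hermitian and has orthogonal invariant subspaces, so neither Theorem 1 nor the criteria of [10, 11] establish relaxation.

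If $\langle d|W_t|\psi\rangle$ vanishes identically, then (2) forces the amplitudes on the sites $d-1,\dots,1$ to vanish in turn, and $\psi=0$. Since $B_t|\psi\rangle=\langle d|W_t|\psi\rangle\,W_t^{-1}|1\rangle$, every non-zero invariant subspace contains $W_t^{-1}|1\rangle$ for all $t$ outside a discrete set. By continuity, it contains $|1\rangle$. The sink is therefore unique, and the chain relaxes for every such drive, however strong or fast.

Theorem 3 can apply even if the condition of [11] fails at every instant. Consider a three-level system that alternates between two strokes:

1. The first stroke has the Lindblad operators $|1\rangle\langle3|$ and $|2\rangle\langle3|$. All proper invariant subspaces lie in $\operatorname{span}\{|1\rangle,|2\rangle\}$, so $\kappa^{12}>0$, although $\kappa^{11}=0$.
2. The second stroke has the Lindblad operators $|1\rangle\langle2|$ and $|2\rangle\langle1|$. The only invariant line is spanned by $|3\rangle$, so $\kappa^{11}>0$, although $\kappa^{12}=0$.

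Neither stroke is relaxing by itself. Together, they give $\bar\kappa>0$ and enforce relaxation for every Hamiltonian.

The sinks also describe the subharmonic response of dissipative discrete time crystals [21]. For periodic driving, $B^\mu_{t+T}=W_T^{-1}B^\mu_tW_T$, so $W_T$ normalizes $\mathcal B$ and permutes the sinks. Suppose that a sink $E$ first returns to itself after $p$ steps. Then $\hat V_{pT,0}$ has a fixed state supported in $E$. The resulting solution has period $pT$ and visits $p$ distinct states at the multiples of $T$, since distinct sinks intersect trivially.

We close with two limitations. Recurrence cannot be dropped from Theorem 2: a qubit with $H=0$ and $A_t=\mathrm e^{-t}|1\rangle\langle2|$ has one sink but retains memory of its initial state. Furthermore, Theorem 4 is sharp for the class of dissipators with given $\kappa$, $\Gamma$ and $d$, but a particular dissipator may relax much faster. Determining the optimal Hamiltonian-independent rate of an individual dissipator remains open.
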